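\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{AssumpA}{Assumption A $(\rho,\varepsilon)$}
\newtheorem*{AssumpAp}{Assumption A$'$ $(\rho,\varepsilon)$}
\newtheorem*{AssumpB}{Assumption B $(\gamma)$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bL{\mathbb{L}}
\def\fH{\mathfrak{H}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}

\begin{document}

\title[A short proof of weighted Sobolev estimates]{Weighted Sobolev estimates for equations with partially BMO coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K20, 35J25, 35R05}
\keywords{parabolic equations, weighted Sobolev spaces, partially BMO coefficients}

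\begin{abstract}
We give a short proof of the theorems of H. Dong and D. Kim on the unique solvability of parabolic equations with partially BMO coefficients in weighted Sobolev spaces on a half space. Both the non-divergence and the divergence case are obtained under the original hypotheses. Apart from classical inequalities, the only input is the earlier theory in the whole space without weights. The weight is handled by one convexity inequality in the first case, and by integrating an estimate in strips in the second.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic equations
\begin{equation}\label{nd}
-u_t+a^{ij}D_{ij}u+b^iD_iu+cu-\lambda u=f,
\end{equation}
\begin{equation}\label{dv}
-u_t+D_i(a^{ij}D_ju+b^iu)+\hat b^iD_iu+cu-\lambda u=D_ig_i+f
\end{equation}
in $\Omega_T=(-\infty,T)\times\bR^d_+$, where $\bR^d_+=\{(x_1,x'):x_1>0\}$ and $\lambda\ge0$. Solutions and data are measured in the Sobolev spaces of Krylov \cite{Kr99}, which are built on $L_p$ with the weight $x_1^{\theta-d}$.

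Dong and Kim \cite{DK15} proved that both equations are uniquely solvable for $1<p<\infty$ and $d-1<\theta<d-1+p$ when the $a^{ij}$ are partially BMO. This means that no regularity in $(t,x_1)$ is required, except that $a^{11}$ may be rough in only one of these two variables. We prove their theorems again, using three observations.
\begin{itemize}
\item The oscillation hypothesis is imposed only on interior cylinders, but it implies that the reflected coefficients have small partial oscillation on every cylinder in $\bR^{d+1}$.
\item For \eqref{nd}, once the coefficients are averaged at the scale $x_1$, the norm of $u/x_1$ can be estimated in the whole half space at once, by convexity and one integration by parts.
\item For \eqref{dv}, the unweighted theory gives a decay estimate for $Du$ in the strips $\{|x_1|<r\}$. Integration in $r$ turns it into the weighted estimate for $\theta<d$, and duality gives the case $\theta>d$.
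\end{itemize}

The heat equation in these spaces was treated in \cite{Kr99}. Continuous coefficients were considered in \cite{KK04}, coefficients depending only on time in \cite{KN09}, and coefficients with small mean oscillation in \cite{Kr09,KL13}. The proof in \cite{DK15} first solves the equations with coefficients depending on $(t,x_1)$ in weighted spaces. It then passes through boundary H\"older estimates, weighted mean oscillation estimates, two forms of the Fefferman--Stein theorem, an anisotropic rescaling, and a partition of unity with small weighted derivatives. Related results were later obtained with sharp functions and $A_p$ weights in \cite{DK18,KKL}. The closest later work is that of Dong and Ryu \cite{DR24,DR25} on degenerate operators with leading coefficients $x_1^2a^{ij}$. In \cite{DR24} the perturbation step rests on embedding and interpolation, while the weighted model problems and the special partition of unity are retained. The proof below needs none of the steps of \cite{DK15} just listed.

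Several of our tools are borrowed. Estimating the lowest order norm by an integral identity, and the other norms by localization, is Krylov's scheme \cite{Kr99,Kr09}, also used in \cite{DK15}. Section \ref{sec41} is close in spirit to \cite{Kr09}, and we claim no novelty for averaging coefficients at the scale $x_1$ or for controlling the error by an embedding (cf.\ \cite{DR24}). Division by a positive supersolution is the classical ground state substitution; see \cite{Seo} for superharmonic functions in weighted Sobolev theory. Reflection of coefficients measurable in $x_1$ appears in \cite{KK07}. The passage from unweighted to power-weighted bounds goes back to Stein \cite{St57}, and the use of reverse H\"older inequalities to obtain weighted bounds to \cite{Sh05,AM07}. Section \ref{sec42} is an elementary instance of that principle.

We quote two results, the unweighted whole-space theorems of \cite{Do12} and \cite{DK11}, stated in Theorem \ref{thmU}. They predate \cite{DK15} and involve neither a weight nor a boundary. Their proofs do use mean oscillation estimates, and we do not simplify them. In \cite{DK15} the first is used in full and the second for coefficients depending on $(t,x_1)$. We use both in full.

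Section \ref{sec2} contains the statements, and Section \ref{sec3} the reflection and the unweighted theory. The weighted estimates are proved in Section \ref{sec4}. Solvability and lower-order terms are dealt with in Sections \ref{sec5} and \ref{sec6}.

We close with some notation. Let $Mu=x_1u$, $\bR^{d+1}_+=\bR\times\bR^d_+$, $\bR^{d+1}_T=(-\infty,T)\times\bR^d$, and
$$
Pu=-u_t+a^{ij}D_{ij}u,\qquad \cP u=-u_t+D_i(a^{ij}D_ju).
$$
With $B'_r(y')$ a ball in $\bR^{d-1}$, put
$$
B_r(y)=(y_1-r,y_1+r)\times B'_r(y'),\qquad Q_r(t_0,y)=(t_0-r^2,t_0)\times B_r(y).
$$
Integrals and averages are taken with Lebesgue measure unless another measure is shown.

\section{Assumptions and main results}\label{sec2}

All coefficients are measurable functions on $\bR^{d+1}_+$, and $a=(a^{ij})$ satisfies
\begin{equation}\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a^{ij}|\le\delta^{-1}
\end{equation}
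for some $\delta\in(0,1]$. In \eqref{nd} we take $a$ symmetric. Throughout,
$$
1<p<\infty,\qquad \alpha:=\theta-d\in(-1,p-1),\qquad d\mu=x_1^\alpha\,dx\,dt.
$$
Let $\bL_{p,\theta}=L_p(\Omega_T,\mu)$, with norm $\|\cdot\|_{p,\theta}$. The space $\fH^2_{p,\theta}$ is defined by the norm
$$
\|u\|_{\fH^2_{p,\theta}}=\|M^{-1}u\|_{p,\theta}+\|Du\|_{p,\theta}+\|MD^2u\|_{p,\theta}+\|Mu_t\|_{p,\theta}.
$$
We write $u\in\cH^{1,\lambda}_{p,\theta}$ if
$$
[u]_\lambda:=\sqrt\lambda\|u\|_{p,\theta}+\|M^{-1}u\|_{p,\theta}+\|Du\|_{p,\theta}<\infty
$$
and $u_t=D_ig_i+\sqrt\lambda h$ for some $g,h\in\bL_{p,\theta}$. This identity and \eqref{dv} are understood in the sense of distributions in $\Omega_T$.

Given $\rho\in(1/2,1)$, call $Q=Q_r(t_0,y)$ \emph{admissible} if $0<r\le\rho y_1$. For such $Q$, let $m_Q(t)$ be the average of $a^{11}(t,\cdot)$ over $B_r(y)$ with respect to $x_1^\alpha\,dx$, and let
$$
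a_Q(t,x_1)=\fint_{B'_r(y')}a(t,x_1,z')\,dz',\qquad
m'_Q(x_1)=\fint_{t_0-r^2}^{t_0}a_Q^{11}(t,x_1)\,dt.
$$
If $d=1$, then $a_Q=a$.

\begin{AssumpA}
For every admissible $Q$,
$$
\fint_Q\Big(|a^{11}-m_Q|+\sum_{(i,j)\ne(1,1)}|a^{ij}-a_Q^{ij}|\Big)\,d\mu\le\varepsilon.
$$
\end{AssumpA}

\begin{AssumpAp}
The same holds with $m'_Q$ in place of $m_Q$.
\end{AssumpAp}

In \cite{DK15} the supremum over $Q$ is taken in each term before summing, so the assumptions there imply ours. The following are Theorems 2.1 and 2.2 of that paper.

\begin{theorem}\label{thm1}
Let $T\in(-\infty,\infty]$, $\lambda\ge0$, $p\in(1,\infty)$, and $\theta\in(d-1,d-1+p)$. There are $\rho\in(1/2,1)$ and $\varepsilon,\varepsilon_1,N>0$, depending only on $d,\delta,p,\theta$, with the following properties. Suppose that Assumption A $(\rho,\varepsilon)$ or A$'$ $(\rho,\varepsilon)$ holds and
\begin{equation}\label{gr1}
|x_1b^i|+|x_1^2c|\le\varepsilon_1.
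\end{equation}

(i) If $u\in\fH^2_{p,\theta}$ solves \eqref{nd} and $Mf\in\bL_{p,\theta}$, then
$$
\lambda\|Mu\|_{p,\theta}+\|u\|_{\fH^2_{p,\theta}}\le N\|Mf\|_{p,\theta}.
$$

(ii) If $Mf\in\bL_{p,\theta}$, then \eqref{nd} has exactly one solution in $\fH^2_{p,\theta}$.

(iii) Let $\sigma\in(0,\infty)$. If \eqref{gr1} is assumed only for $x_1\le\sigma$, and $|b^i|,|c|\le K$ for $x_1>\sigma$, then (i) and (ii) remain true for $\lambda\ge\lambda_0(d,\delta,p,\theta,K)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $T,\lambda,p,\theta$ be as above. There are $\rho\in(1/2,1)$ and $\varepsilon,\varepsilon_1,N>0$, depending only on $d,\delta,p,\theta$, with the following properties. Suppose that Assumption A $(\rho,\varepsilon)$ or A$'$ $(\rho,\varepsilon)$ holds and
\begin{equation}\label{gr2}
|x_1b^i|+|x_1\hat b^i|+|x_1^2c|\le\varepsilon_1.
\end{equation}
Let $g,f\in\bL_{p,\theta}$, with $f=0$ if $\lambda=0$.

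(i) If $u\in\cH^{1,\lambda}_{p,\theta}$ solves \eqref{dv}, then
\begin{equation}\label{est2}
[u]_\lambda\le N\|g\|_{p,\theta}+N\lambda^{-1/2}\|f\|_{p,\theta},
\end{equation}
where the last term is omitted if $\lambda=0$.

(ii) Equation \eqref{dv} has exactly one solution in $\cH^{1,\lambda}_{p,\theta}$.

(iii) Let $\sigma\in(0,\infty)$. If \eqref{gr2} is assumed only for $x_1\le\sigma$, and $|b^i|,|\hat b^i|,|c|\le K$ for $x_1>\sigma$, then (i) and (ii) remain true for $\lambda\ge\lambda_0(d,\delta,p,\theta,K)$.
\end{theorem}

The elliptic theorems of \cite{DK15} have the same proof; see Remark \ref{remE}.

\section{Reflection and estimates without weights}\label{sec3}

We speak of case A or case A$'$ according to the assumption in force, and we fix one of them. A matrix $\bar a=\bar a(t,x_1)$ is called \emph{simple} if it satisfies \eqref{ell} with $\delta^3$ in place of $\delta$, and $\bar a^{11}$ depends only on $t$ in case A and only on $x_1$ in case A$'$. Extend $a$ to $\bR^{d+1}$ by
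\begin{equation}\label{refl}
a(t,Jx)=Ja(t,x)J,\qquad J=\operatorname{diag}(-1,1,\ldots,1).
\end{equation}

\begin{AssumpB}
The matrix $a$ satisfies \eqref{ell} and \eqref{refl}, and for every cylinder $Q=Q_r(t_0,y)\subset\bR^{d+1}$ there is a simple $\bar a$ with $\fint_Q|a-\bar a|\le\gamma$.
\end{AssumpB}

This assumption is preserved by parabolic dilations, translations in $(t,x')$, time reversal, transposition, and the replacement of $a$ by $sa+(1-s)I$, $0\le s\le1$.

\begin{lemma}\label{lemR}
For every $\gamma>0$ there are $\rho\in(1/2,1)$ and $\varepsilon>0$, depending only on $d,\delta,\theta,\gamma$, such that Assumption A $(\rho,\varepsilon)$ or A$'$ $(\rho,\varepsilon)$ implies Assumption B $(\gamma)$.
\end{lemma}

\begin{proof}
In case A$'$, read $m'_Q$ for $m_Q$. For admissible $Q$, define $\bar a_Q=(m_Q/a_Q^{11})a_Q$ on $\bR^{d+1}_+$ and extend it by \eqref{refl}. This matrix is simple. Since $m_Q$ is independent of $x'$,
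$$
\fint_Q|a_Q^{11}-m_Q|\,d\mu\le\fint_Q|a^{11}-m_Q|\,d\mu\le\varepsilon,
$$
and hence $\fint_Q|a-\bar a_Q|\,d\mu\le N(d,\delta)\varepsilon$. On $Q$ the coordinate $x_1$ varies by a factor of at most $2/(1-\rho)$. Therefore
\begin{equation}\label{adm}
\fint_Q|a-\bar a_Q|\le N(d,\delta,\theta,\rho)\varepsilon.
\end{equation}

Now let $Q=Q_r(t_0,y)$ be arbitrary. By symmetry we may take $y_1\ge0$. If $y_1\ge2r$, then $Q$ is admissible. Otherwise $Q\subset Q_R(t_0,0,y')$ with $R=3r$. The admissible cylinder $Q^*=Q_R(t_0,R/\rho,y')$ and its mirror image cover the part of $Q_R(t_0,0,y')$ where $|x_1|>2(1-\rho)R$. Using \eqref{adm} there, and boundedness on the rest, we get
$$
\fint_Q|a-\bar a_{Q^*}|\le N(d,\delta)(1-\rho)+N(d,\delta,\theta,\rho)\varepsilon.
$$
Choose first $\rho$ and then $\varepsilon$.
\end{proof}

Let $\cH^1_p(\bR^{d+1}_T)$ be the space of $u$ such that $u,Du\in L_p$ and $u_t=D_ig_i+h$ with $g,h\in L_p$. Part (i) of the next theorem is \cite[Theorems 2.2 and 2.3]{Do12}. Part (ii) is the scalar case of the whole-space theorems of \cite{DK11}; see also \cite{Do10}.

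\begin{theorem}\label{thmU}
For $p\in(1,\infty)$ there are $\gamma_0(p),N>0$, depending only on $d,\delta,p$, such that the following holds under Assumption B $(\gamma_0(p))$. Let $\lambda>0$, $T\in(-\infty,\infty]$, and $\|\cdot\|_p=\|\cdot\|_{L_p(\bR^{d+1}_T)}$.

(i) For $u\in C_0^\infty((-\infty,T]\times\bR^d)$,
$$
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|Pu-\lambda u\|_p.
$$

(ii) For $g,h\in L_p(\bR^{d+1}_T)$, the equation
\begin{equation}\label{whole}
\cP u-\lambda u=D_ig_i+\sqrt\lambda h
\end{equation}
has a unique solution $u\in\cH^1_p(\bR^{d+1}_T)$, and $\|Du\|_p+\sqrt\lambda\|u\|_p\le N(\|g\|_p+\|h\|_p)$.
\end{theorem}

The cited papers require the unweighted partial mean oscillations to be small on cylinders of radius at most $R_0$, and $\lambda$ to exceed a threshold depending on $d,\delta,p,R_0$. Assumption B $(\gamma)$ bounds these oscillations by $N(d)\gamma$ at all scales. So we may take $R_0=1$ and reach every $\lambda>0$ by a dilation.

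\begin{remark}\label{remC}
Let $T=\infty$, let Assumption B hold with $\gamma\le\min\{\gamma_0(p),\gamma_0(q)\}$, and let $g,h\in L_p\cap L_q$. Then the solutions of \eqref{whole} in $\cH^1_p$ and $\cH^1_q$ coincide. To see this, let $\cP_s$ correspond to $sa+(1-s)I$. For $s=0$ the claim follows by the Fourier transform. If it holds for $s$, then the iteration
$$
u_0=0,\qquad(\cP_s-\lambda)u_{n+1}=D_ig_i+\sqrt\lambda h+(\cP_s-\cP_{s'})u_n
$$
stays in both spaces, and converges in both if $|s'-s|$ is smaller than a constant depending only on $d,\delta,p,q$. The claim then holds for $s'$, and finitely many steps lead to $s=1$.
\end{remark}

\section{Weighted $L_p$-estimates}\label{sec4}

In this section Assumption B $(\gamma)$ is in force. Unless stated otherwise, $N$ depends only on $d,\delta,p,\theta$.

\subsection{Non-divergence type equations}\label{sec41}

Fix a Whitney partition of unity $\sum_k\eta_k=1$ on $\bR^{d+1}_+$. Thus $0\le\eta_k\in C_0^\infty(Q_k)$, the cylinders $Q_k=Q_{r_k}(t_k,2r_k,x_k')$ form a locally finite family, and
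$$
\sum_k1_{Q_k}\le N(d),\qquad r_k|D\eta_k|+r_k^2|D^2\eta_k|+r_k^2|\partial_t\eta_k|\le N(d).
$$
One obtains it by multiplying a dyadic partition in $x_1$ by lattice partitions in $(t,x')$ of the corresponding sizes. Note that $r_k<x_1<3r_k$ on $Q_k$. Let $E_\lambda$ be the Banach space of functions on $\Omega_T$ with the norm
$$
\|u\|_{E_\lambda}=\|u\|_{\fH^2_{p,\theta}}+\sqrt\lambda\|MDu\|_{p,\theta}+\lambda\|Mu\|_{p,\theta}.
$$

\begin{lemma}\label{lemI}
Let $\gamma\le\gamma_0(p)$, $\lambda\ge0$, $u\in C_0^\infty((-\infty,T]\times\bR^d_+)$, and $f=Pu-\lambda u$. Then
$$
\|u\|_{E_\lambda}\le N\|Mf\|_{p,\theta}+N\|M^{-1}u\|_{p,\theta}.
$$
\end{lemma}

\begin{proof}
For $\kappa\ge1$ and $\lambda_k=\lambda+\kappa^2r_k^{-2}$ we have
$$
|(P-\lambda_k)(\eta_ku)|\le N1_{Q_k}\big(|f|+r_k^{-1}|Du|+\kappa^2r_k^{-2}|u|\big).
$$
Apply Theorem \ref{thmU} (i) to $\eta_ku$ with the parameter $\lambda_k$, take $p$-th powers, multiply by $r_k^{p+\alpha}$, and sum in $k$. Since $u=\sum_k\eta_ku$ with bounded overlap, this gives
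$$
\|u\|_{E_\lambda}+\kappa\|Du\|_{p,\theta}\le N\big(\|Mf\|_{p,\theta}+\|Du\|_{p,\theta}+\kappa^2\|M^{-1}u\|_{p,\theta}\big),
$$
with $N\ge1$ independent of $\kappa$. Take $\kappa=N$.
\end{proof}

\begin{proposition}\label{propN}
There is $\gamma=\gamma(d,\delta,p,\theta)>0$ such that, for all $\lambda\ge0$ and $u\in C_0^\infty((-\infty,T]\times\bR^d_+)$,
\begin{equation}\label{apr}
\|u\|_{E_\lambda}\le N\|M(Pu-\lambda u)\|_{p,\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=Pu-\lambda u$ and $V=|M^{-1}u|+|Du|+|MD^2u|+|Mu_t|$.

\emph{Step 1: averaging.} Choose simple symmetric matrices $\bar a_k$ with $\fint_{Q_k}|a-\bar a_k|\le\gamma$. Let $\omega=\omega_k=1$ in case A, and $\omega=1/a^{11}$, $\omega_k=1/\bar a_k^{11}$ in case A$'$. In both cases $\omega_k$ is independent of $t$, $\omega_k\bar a_k$ is independent of $x'$, and $\omega_k\bar a_k^{11}$ is independent of $x$. Set
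$$
\tilde\omega=\sum_k\eta_k\omega_k,\qquad \tilde a=\sum_k\eta_k\omega_k\bar a_k,\qquad e=\sum_k1_{Q_k}|a-\bar a_k|.
$$
Then $\tilde\omega>0$, the matrix $\tilde a$ is nonnegative, $\tilde a^{11}\ge\delta^3$, and
\begin{equation}\label{small}
|\tilde\omega-\omega|+|\tilde a-\omega a|+x_1^2|\tilde\omega_t|+x_1|D_{x'}\tilde a|+x_1|D_1\tilde a^{11}|\le Ne.
\end{equation}
Indeed, these derivatives fall only on the $\eta_k$, whose sum is constant. For example, $D_1\tilde a^{11}=\sum_k(\omega_k\bar a_k^{11}-\omega a^{11})D_1\eta_k$. By \eqref{small}, the function
$$
\tilde f=-\tilde\omega u_t+\tilde a^{ij}D_{ij}u-\lambda\omega u
$$
satisfies $|M\tilde f|\le N|Mf|+NeV$.

\emph{Step 2: convexity.} Let $\beta=1-(\alpha+1)/p$. The condition on $\theta$ says exactly that $0<\beta<1$. The function $v=x_1^{-\beta}u$ satisfies
$$
\Big(\beta(1-\beta)\frac{\tilde a^{11}}{x_1}+\lambda\omega x_1\Big)v
=-x_1^{1-\beta}\tilde f-x_1\tilde\omega v_t+x_1\tilde a^{ij}D_{ij}v+2\beta\tilde a^{1j}D_jv.
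$$
For $\nu>0$ let $\Phi(z)=(z^2+\nu)^{p/2}-\nu^{p/2}$ and $w=\Phi(v)$. Then $w$ is smooth, nonnegative, and has the same support as $u$. Also $v\Phi'(v)\ge0$, and $\Phi'(v)\tilde a^{ij}D_{ij}v\le\tilde a^{ij}D_{ij}w$ because $\Phi$ is convex. Multiplying by $\Phi'(v)$, we obtain
\begin{equation}\label{cvx}
\beta(1-\beta)\delta^3\,\frac{v\Phi'(v)}{x_1}
\le x_1^{1-\beta}|\tilde f\Phi'(v)|-x_1\tilde\omega w_t+x_1\tilde a^{ij}D_{ij}w+2\beta\tilde a^{1j}D_jw.
\end{equation}
The last two terms add up to
$$
\tilde a^{11}D_1\big(x_1D_1w+(2\beta-1)w\big)+2\sum_{j\ge2}\tilde a^{1j}D_j(x_1D_1w+\beta w)+\sum_{i,j\ge2}\tilde a^{ij}D_j(x_1D_iw).
$$
Integrate \eqref{cvx} over $\Omega_T$, and integrate by parts once in these terms and in the term with $w_t$. Only the derivatives listed in \eqref{small} appear, and the boundary term at $t=T$ is nonpositive. So the last three terms in \eqref{cvx} contribute at most $N\int_{\Omega_T}e(|Dw|+w/x_1)$. Letting $\nu\to0$, by dominated convergence we find
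$$
\int_{\Omega_T}\frac{|v|^p}{x_1}\le N\int_{\Omega_T}\Big(x_1^{1-\beta}|\tilde f|+e|Dv|+e\frac{|v|}{x_1}\Big)|v|^{p-1}.
$$
Now $|Dv|+|v|/x_1\le2x_1^{-\beta}V$ and $x_1^{-\beta}|v|^{p-1}=x_1^\alpha|M^{-1}u|^{p-1}$. Hence
\begin{equation}\label{zero}
\|M^{-1}u\|_{p,\theta}^p\le N\int_{\Omega_T}\big(|Mf|+eV\big)|M^{-1}u|^{p-1}\,d\mu.
\end{equation}

\emph{Step 3: the error term.} If $T<\infty$, extend $u$ and $V$ evenly across $t=T$. Let $q=p(d+1)/d$. The Sobolev embedding $W^1_p\subset L_q$ on the unit cylinder in $\bR^{d+1}$ gives, after scaling,
$$
\Big(\fint_{Q_k}|M^{-1}u|^q\Big)^{1/q}\le N\Big(\fint_{Q_k}V^p\Big)^{1/p}.
$$
Since $q>p$, the relation $1/s+1/p+(p-1)/q=1$ defines $s\in(1,\infty)$. H\"older's inequality and the boundedness of $a-\bar a_k$ yield
$$
\fint_{Q_k}|a-\bar a_k|\,V\,|M^{-1}u|^{p-1}\le N\gamma^{1/s}\fint_{Q_k}V^p.
$$
Multiply by $r_k^\alpha|Q_k|$ and sum in $k$. It follows that the term containing $e$ in \eqref{zero} is at most $N\gamma^{1/s}\|V\|_{p,\theta}^p$. By Young's inequality,
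$$
\|M^{-1}u\|_{p,\theta}\le N\|Mf\|_{p,\theta}+N\gamma^{1/(sp)}\|u\|_{E_\lambda}.
$$
Insert this in Lemma \ref{lemI} and take $\gamma$ small.
\end{proof}

\subsection{Divergence type equations}\label{sec42}

Here $T=\infty$ and $\lambda>0$. The first lemma is a standard consequence of Theorem \ref{thmU} (ii). We include the proof because the constant must not depend on $\lambda$. Let $C_r=(-r,r)^{d+1}$.

\begin{lemma}\label{lemH}
Let $p<q<\infty$, and let $\gamma$ be small enough in terms of $d,\delta,p,q$. Suppose that $\cP v=\lambda v$ in $C_2$ and $V:=|Dv|+\sqrt{\lambda+1}\,|v|\in L_p(C_2)$. Then
$$
\|V\|_{L_q(C_1)}\le N(d,\delta,p,q)\|V\|_{L_p(C_2)}.
$$
\end{lemma}

\begin{proof}
By a finite iteration, it suffices to assume $1/p-1/q<1/(d+2)$ and to bound $\|V\|_{L_q(C_r)}$ by $NA$, where $A=\|V\|_{L_p(C_R)}$ and $1\le r<R\le2$.

Let $\Lambda=\lambda+1$, and let $\Gamma=1_{t>0}(4\pi t)^{-d/2}e^{-\Lambda t-|x|^2/(4t)}$ be the fundamental solution of $\partial_t-\Delta+\Lambda$. For $1\le s<(d+2)/(d+1)$, the $L_s$ norms of $D\Gamma$ and $\sqrt\Lambda\,\Gamma$ are finite constants times $\Lambda^{(d+1)/2-(d+2)/(2s)}\le1$. By Young's convolution inequality,
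\begin{equation}\label{young}
\|D\Gamma*\varphi\|_l+\sqrt\Lambda\|\Gamma*\varphi\|_l\le N\|\varphi\|_p,\qquad l=p,q.
\end{equation}
For $\zeta\in C_0^\infty(C_R)$ we have
$$
(\cP-\Lambda)(\zeta v)=D_i(a^{ij}vD_j\zeta)+\varphi,\qquad
\varphi:=a^{ij}D_i\zeta D_jv-(\zeta_t+\zeta)v.
$$
In particular $(-\partial_t+\Delta-\Lambda)(\zeta v)=D_iG_i+\varphi$ with $\|G\|_p+\|\varphi\|_p\le NA$, where $N$ may depend on $\zeta$. Thus $\|\zeta v\|_q\le NA$ by \eqref{young}. Applying this to $D_j\zeta$ in place of $\zeta$ gives $\|vD\zeta\|_q\le NA$.

Now let $w=-\Gamma*\varphi$. Then $\zeta v-w\in\cH^1_p(\bR^{d+1})$ and
$$
(\cP-\Lambda)(\zeta v-w)=D_i\big(a^{ij}vD_j\zeta+D_iw-a^{ij}D_jw\big).
$$
The vector field on the right lies in $L_p\cap L_q$, and its $L_q$ norm is at most $NA$. Apply Theorem \ref{thmU} (ii) and Remark \ref{remC} to $\zeta v-w$, and \eqref{young} to $w$. We get $\|D(\zeta v)\|_q+\sqrt\Lambda\|\zeta v\|_q\le NA$. It remains to choose $\zeta=1$ on $C_r$.
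\end{proof}

We say that $F=(g,h)$ is an \emph{odd datum} if $g_1$ is even in $x_1$ and $g_2,\ldots,g_d,h$ are odd in $x_1$. By \eqref{refl} and uniqueness, the corresponding solution of \eqref{whole} is odd in $x_1$.

\begin{proposition}\label{propD}
There is $\gamma=\gamma(d,\delta,p,\theta)\in(0,\gamma_0(p)]$ such that the following holds. If $F=(g,h)\in L_p(\bR^{d+1})$ is an odd datum and $u\in\cH^1_p(\bR^{d+1})$ solves \eqref{whole}, then $U=(Du,\sqrt\lambda u)$ satisfies
$$
\|U\|_{p,\theta}\le N\|F\|_{p,\theta}.
$$
\end{proposition}

\begin{proof}
For $\alpha=0$ this is Theorem \ref{thmU} (ii).

\emph{Case 1: $-1<\alpha<0$.} Fix $q<\infty$ with $1-p/q>-\alpha$, and let $S_r=\{|x_1|<r\}\subset\bR^{d+1}$. We claim that, for $r>0$ and $0<\tau\le1/2$,
\begin{equation}\label{strip}
\int_{S_{\tau r}}|U|^p\le N\tau^{1-p/q}\int_{S_r}|U|^p+N\int_{S_r}|F|^p.
\end{equation}
A dilation, which changes $\lambda$, reduces this to $r=2$. Let $w$ solve \eqref{whole} with the datum $F1_{S_2}$, and put $W=(Dw,\sqrt\lambda w)$, so that $\|W\|_p\le N\|F\|_{L_p(S_2)}$. The function $v=u-w$ is odd and satisfies $\cP v=\lambda v$ in $S_2$. Define $V$ as in Lemma \ref{lemH}. For $Z=(t,0,x')\in\bZ^{d+1}$, H\"older's inequality and that lemma give
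$$
\int_{(Z+C_1)\cap S_{2\tau}}V^p\le N\tau^{1-p/q}\int_{Z+C_2}V^p.
$$
Sum over $Z$. Since $v$ is odd, $\|v\|_{L_p(S_2)}\le2\|D_1v\|_{L_p(S_2)}$, and we obtain
$$
\int_{S_{2\tau}}|U-W|^p\le N\tau^{1-p/q}\int_{S_2}|U-W|^p.
$$
Together with the bound for $W$, this proves \eqref{strip}.

For $r_0>0$ let
$$
Y(r_0)=\int_{r_0}^\infty r^{\alpha-1}\Big(\int_{S_r}|U|^p\Big)dr,
$$
which is finite because $\alpha<0$ and $U\in L_p$. Multiply \eqref{strip} by $r^{\alpha-1}$ and integrate over $(r_0,\infty)$. As $\int_{|x_1|}^\infty r^{\alpha-1}dr=|x_1|^\alpha/|\alpha|$, we get
$$
\tau^{-\alpha}Y(r_0)\le\tau^{-\alpha}Y(\tau r_0)\le N\tau^{1-p/q}Y(r_0)+N\|F\|_{p,\theta}^p.
$$
Fix $\tau$ with $N\tau^{1-p/q+\alpha}\le1/2$, absorb the first term on the right, and let $r_0\to0$. Then $Y(r_0)\to2|\alpha|^{-1}\|U\|_{p,\theta}^p$, and the estimate follows.

\emph{Case 2: $0<\alpha<p-1$.} The dual of $\bL_{p,\theta}$ under the unweighted pairing is $\bL_{p',\theta'}$, where $p'=p/(p-1)$ and $\theta'-d=-\alpha/(p-1)\in(-1,0)$. Extend $F^*=(g^*,h^*)\in C_0^\infty(\bR^{d+1}_+)$ to an odd datum, and let $v\in\cH^1_{p'}(\bR^{d+1})$ solve
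$$
v_t+D_i(a^{ji}D_jv)-\lambda v=D_ig_i^*+\sqrt\lambda h^*.
$$
After time reversal, Theorem \ref{thmU} (ii) and Case 1 apply to this equation with $(p',\theta')$. Test it with $u$, and test \eqref{whole} with $v$; this is allowed because $C_0^\infty(\bR^{d+1})$ is dense in $\cH^1_p$ and $\cH^1_{p'}$. The integrands below are even in $x_1$, so
\begin{align*}
\Big|\int_{\bR^{d+1}_+}(g_i^*D_iu-\sqrt\lambda h^*u)\Big|
&=\Big|\int_{\bR^{d+1}_+}(g_iD_iv-\sqrt\lambda hv)\Big|\\
&\le N\|F\|_{p,\theta}\|F^*\|_{p',\theta'}.
\end{align*}
Taking the supremum over $F^*$ of unit norm completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Take $\gamma$ from Proposition \ref{propN}, and then $\rho,\varepsilon$ from Lemma \ref{lemR}. In this section and the next we treat (i)--(iii) together. For (i) and (ii), put $\sigma=\infty$ and omit all terms containing $K$. Fix $\chi\in C_0^\infty(\bR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The functions $\chi_n(x_1)=\chi(n^{-1}\log x_1)$ belong to $C_0^\infty(0,\infty)$, equal $1$ on $[e^{-n},e^n]$, and satisfy
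\begin{equation}\label{cut}
x_1|\chi_n'|+x_1^2|\chi_n''|\le N/n.
\end{equation}

\emph{Step 1: $P-\lambda$ is an isomorphism of $E_\lambda$ onto $M^{-1}\bL_{p,\theta}$.} If $u\in E_\lambda$, then $\chi_nu\to u$ in $E_\lambda$, by \eqref{cut} and the inequality $2\sqrt\lambda|u|\le\lambda|Mu|+|M^{-1}u|$. On the support of $\chi_n$ the weights are comparable to $1$. The usual approximation therefore shows that $C_0^\infty((-\infty,T]\times\bR^d_+)$ is dense in $E_\lambda$. So \eqref{apr} holds on $E_\lambda$, uniformly for the matrices $sa+(1-s)I$.

Let $\lambda>0$ and $f\in C_0^\infty(\bR^{d+1}_+)$, and extend $f$ oddly in $x_1$. The Fourier transform gives an odd Schwartz solution of $-u_t+\Delta u-\lambda u=f$. Its restriction to $\Omega_T$ lies in $E_\lambda$, since it vanishes at $x_1=0$ and $\alpha>-1$. Thus for $a=I$ the range is dense, and it is closed by \eqref{apr}. The method of continuity gives surjectivity for general $a$.

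For $\lambda=0$, solve $(P-1/n)u_n=f$. The $u_n$ are bounded in the reflexive space $E_0=\fH^2_{p,\theta}$, and any weak limit point solves $Pu=f$.

\emph{Step 2: lower-order terms.} Let $Bu=b^iD_iu+cu$. Considering $x_1\le\sigma$ and $x_1>\sigma$ separately, we have
$$
\|MBu\|_{p,\theta}\le N(\varepsilon_1+K\lambda^{-1/2}+K\lambda^{-1})\|u\|_{E_\lambda}.
$$
Choose $\varepsilon_1$ small and, in (iii), choose $\lambda_0\ge K+1$ large. Then $P+B-\lambda$ is also an isomorphism of $E_\lambda$ onto $M^{-1}\bL_{p,\theta}$, and its inverse has norm at most $N(d,\delta,p,\theta)$.

\emph{Step 3: every solution $u\in\fH^2_{p,\theta}$ belongs to $E_\lambda$.} We first check that $b^1u\in\bL_{p,\theta}$. For $x_1\le\sigma$ this follows from \eqref{gr1}. For $x_1>\sigma$ the equation gives
$$
|u|\le|(\lambda-c)u|\le N\sigma^{-1}\big(|Mu_t|+|MD^2u|+|Mf|\big)+NK|Du|,
$$
and the right-hand side is in $\bL_{p,\theta}$. Now $\chi_nu\in E_\lambda$ and
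$$
(P+B-\lambda)(\chi_nu)=\chi_nf+2a^{1j}\chi_n'D_ju+(a^{11}\chi_n''+b^1\chi_n')u.
$$
By Step 2 and \eqref{cut},
$$
\|\chi_nu\|_{E_\lambda}\le N\|Mf\|_{p,\theta}+Nn^{-1}\big(\|u\|_{\fH^2_{p,\theta}}+\|b^1u\|_{p,\theta}\big).
$$
Fatou's lemma gives $u\in E_\lambda$. All assertions of the theorem now follow from Step~2.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Take $\gamma$ from Proposition \ref{propD}, and then $\rho,\varepsilon$ from Lemma \ref{lemR}. Put $\cI\varphi=-\int_{x_1}^\infty\varphi(t,z,x')\,dz$, so that $D_1\cI\varphi=\varphi$. For $-1<\alpha<p-1$, the one-dimensional Hardy inequalities give
\begin{equation}\label{hardy}
\|M^{-1}u\|_{p,\theta}\le N\|D_1u\|_{p,\theta},\qquad \|\cI\varphi\|_{p,\theta}\le N\|M\varphi\|_{p,\theta}.
\end{equation}
In the first of them, $u$ is locally absolutely continuous in $x_1\in[0,\infty)$ and vanishes at $x_1=0$. In Steps 1 and 2 we assume $b^i=\hat b^i=c=0$.

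\emph{Step 1: existence.} Let $\lambda>0$. Extend $F=(g,\lambda^{-1/2}f)$ by zero for $t\ge T$, and approximate it in $L_p(\bR^{d+1}_+,\mu)$ by $F_n\in C_0^\infty(\bR^{d+1}_+)$. Extend $F_n$ to an odd datum, and let $u_n\in\cH^1_p(\bR^{d+1})$ be the odd solution of \eqref{whole}. By Proposition \ref{propD} and \eqref{hardy}, the sequence $u_n$ is Cauchy in the norm $[\cdot]_\lambda$. Its limit solves \eqref{dv} and satisfies \eqref{est2}.

For $\lambda=0$, take a weak limit of the solutions with $f=0$ and $\lambda=1/n$. In both cases the equation itself shows that $u_t$ has the form required in $\cH^{1,\lambda}_{p,\theta}$.

\emph{Step 2: uniqueness.} Suppose that $[u]_\lambda<\infty$ and $\cP u=\lambda u$ in $\Omega_T$. For $\lambda'>\lambda$, the function $u_n=\chi_nu$ satisfies
$$
(\cP-\lambda')u_n=D_ig_{n,i}-(\lambda'-\lambda)u_n,\qquad
g_{n,i}=a^{i1}\chi_n'u+\delta_{i1}\cI(\chi_n'a^{1j}D_ju).
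$$
By \eqref{cut} and \eqref{hardy}, $\|g_n\|_{p,\theta}\le Nn^{-1}[u]_\lambda$. Also $g_n\in L_p(\Omega_T)$, by \eqref{hardy} with $\theta=d$. Near $x_1=0$ we have $u_n=0$ and $g_{n,i}=0$ for $i\ge2$, while $g_{n,1}$ is independent of $x_1$. Hence the odd extension of $u_n$ lies in $\cH^1_p(\bR^{d+1}_T)$ and solves the equation with the corresponding odd datum.

Extend this datum by zero for $t\ge T$ and solve in $\bR^{d+1}$. By the uniqueness in Theorem \ref{thmU} (ii), that solution equals $u_n$ for $t<T$. Proposition \ref{propD} now gives
$$
\|Du_n\|_{p,\theta}\le Nn^{-1}[u]_\lambda+N\sqrt{\lambda'-\lambda}\,\|u_n\|_{p,\theta}.
$$
Let $\lambda'\downarrow\lambda$, apply the first inequality in \eqref{hardy} to $u_n$, and let $n\to\infty$. We get $u=0$.

\emph{Step 3: lower-order terms.} Denote by $\cR(g,f)$ the unique solution given by Steps 1 and 2. For $[u]_\lambda<\infty$, put
$$
G_i(u)=b^iu+\delta_{i1}\cI\big(1_{x_1\le\sigma}(\hat b^jD_ju+cu)\big),\qquad
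\psi(u)=1_{x_1>\sigma}(\hat b^jD_ju+cu).
$$
Then \eqref{dv} is equivalent to $u=\cR(g-G(u),f-\psi(u))$. By \eqref{gr2} and \eqref{hardy},
$$
\|G(u)\|_{p,\theta}+\lambda^{-1/2}\|\psi(u)\|_{p,\theta}\le N(\varepsilon_1+K\lambda^{-1/2}+K\lambda^{-1})[u]_\lambda,
$$
where $\psi$ is absent in (i) and (ii). Choose $\varepsilon_1$ small and, in (iii), $\lambda_0$ large. Then $u\mapsto\cR(g-G(u),f-\psi(u))$ is a contraction with constant $1/2$ on the Banach space $\{u:[u]_\lambda<\infty\}$. Its unique fixed point belongs to $\cH^{1,\lambda}_{p,\theta}$ and satisfies $[u]_\lambda\le2[\cR(g,f)]_\lambda$. This proves the theorem.\qed

\begin{remark}\label{remE}
For coefficients independent of $t$, Assumption A$'$ says that all $a^{ij}$ have small mean oscillation in $x'$. This is the hypothesis of the elliptic Theorems 2.3 and 2.4 of \cite{DK15}, which are Theorems \ref{thm1} and \ref{thm2} with the variable $t$ deleted. To prove them, delete $t$ throughout Sections \ref{sec3}--\ref{sec6}. The elliptic form of Theorem \ref{thmU} is given by \cite{Do12} and \cite[Theorem 2.2]{DK10}. In Lemma \ref{lemH}, $\Gamma$ becomes the fundamental solution of $\Lambda-\Delta$. It obeys the required $L_s$ bounds in the larger range $s\ge1$, $s(d-1)<d$, so \eqref{young} is unchanged.
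\end{remark}

\end{document}
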